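\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{IntroMain}{Theorem \ref{main}}
\newtheorem*{IntroLocal}{Proposition \ref{local}}
\newtheorem*{IntroOka}{Theorem \ref{oka}}
\newtheorem*{IntroEx}{Proposition \ref{examples}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\g}{\mathfrak g}
\newcommand{\db}{\bar\partial}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Extension of holomorphic bundles across the boundary]{Extension of holomorphic bundles across weakly pseudoconvex and concave boundaries}
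\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an open set with smooth boundary in a complex manifold $\Omega$, let $\Pi$ be a smooth principal bundle on $\Omega$ with complex structure group, and let $J$ be a formally integrable bundle almost complex structure on $\Pi|_{\bar X}$. Teleman proved that $J$ has an integrable extension to a neighborhood of $\bar X$ when the boundary is strictly pseudoconvex. We obtain the same conclusion when each boundary component either is weakly pseudoconvex and is exhausted by a function which is strictly plurisubharmonic near it, or has at least two negative Levi eigenvalues at every point. This covers all smooth pseudoconvex domains in Stein manifolds, bounded or not, and it leads to a solution of Donaldson's trivialization problem on weakly pseudoconvex domains.

For domains in Stein surfaces, and locally for Levi non-degenerate boundaries, our condition is also necessary. Examples show that the exhaustion function cannot be dispensed with, and that the two alternatives cannot be mixed on one component.
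\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega$ be a second countable complex manifold of dimension $n$, and let $X\subset\Omega$ be an open set whose closure $\bar X$ is a submanifold with smooth boundary $\partial X$. We do not assume that $\bar X$ or $\partial X$ is compact. Levi forms are computed from defining functions which are negative on $X$, and \emph{pseudoconvex} means that the Levi form is positive semidefinite.

Let $G$ be a complex Lie group with Lie algebra $\g$, and let $\Pi$ be a smooth principal $G$-bundle on $\Omega$. We use the terminology of \cite{Te1}. A \emph{bundle almost complex structure} (bundle ACS) is an almost complex structure on the total space for which the projection and the $G$-action are pseudo-holomorphic. A bundle ACS on $\Pi|_{\bar X}$, smooth up to the boundary, is \emph{formally integrable} if its Nijenhuis tensor is zero. A section or map is \emph{formally holomorphic} if it is smooth up to the boundary and holomorphic in the interior.

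We say that $X$ has the \emph{extension property} if, for all $G$ and $\Pi$, every formally integrable bundle ACS on $\Pi|_{\bar X}$ is the restriction of an integrable bundle ACS defined over an open neighborhood of $\bar X$ in $\Omega$. The main theorem of Teleman's article \cite{Te1} states that $X$ has this property if $\partial X$ is strictly pseudoconvex. We prove:

\begin{IntroMain}
Suppose that every connected component $S$ of $\partial X$ satisfies one of the following conditions.
\begin{enumerate}[\rm (A)]
\item $S$ is pseudoconvex, and there is a smooth strictly plurisubharmonic function on a neighborhood of $S$ whose restriction to $S$ is an exhaustion.
\item The Levi form has at least two negative eigenvalues at every point of $S$.
\end{enumerate}
Then $X$ has the extension property.
\end{IntroMain}

An exhaustion is a proper function which is bounded below, so this requirement is void for compact $S$. Every strictly pseudoconvex boundary satisfies (A), by Remark \ref{whenA}; hence Theorem \ref{main} contains Teleman's theorem. Together with that remark and the obstruction in Proposition \ref{oneneg}, it gives:

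\begin{cor}\label{cor}
\begin{enumerate}[\rm (1)]
\item If $\Omega$ is Stein and $\partial X$ is pseudoconvex, then $X$ has the extension property.
\item The same holds for arbitrary $\Omega$ if $\partial X$ is pseudoconvex of finite D'Angelo type.
\item If $\Omega$ is a Stein surface, then $X$ has the extension property if and only if $\partial X$ is pseudoconvex.
\item Suppose that $\partial X$ is Levi non-degenerate. Then $X\cap U\subset U$ has the extension property for every open $U\subset\Omega$ if and only if there is no point where the Levi form has exactly one negative eigenvalue.
\end{enumerate}
\end{cor}

For compact $\bar X$, Teleman \cite{Te2} recently gave a second proof of his theorem, based on the Oka principle up to the boundary (see Forstneri\v c \cite{Fo}). That proof controls the size of the neighborhood and allows bundles of finite regularity, two questions which we do not address. It still requires strict pseudoconvexity. Both proofs enlarge $X$ through pseudoconvex domains. This is not possible in our setting, because a smooth bounded pseudoconvex domain in $\C^2$ need not have small pseudoconvex neighborhoods \cite{DF}. For the related problem of extending the complex structure of the base, weakly pseudoconvex boundaries of finite type were treated by Cho \cite{Ch}.

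Under (A) we solve the integrability equation directly on a thin exterior collar, with a correction term vanishing to infinite order along $S$. The collar need not be pseudoconvex. However, it carries weights whose complex Hessian has at most one non-positive eigenvalue, and this suffices because the obstruction is a $(0,2)$-form. The idea of working on a thin one-sided collar is found in Catlin's work on CR structures \cite{Ca3}. We combine it with weighted estimates for complete metrics, in the manner of Andreotti and Vesentini \cite{AV}, and with a Newton iteration on shrinking domains, as in Webster \cite{We}.

Under (B) the problem is local. One has to verify what \cite{Te1} calls \emph{strong integrability}:

\begin{IntroLocal}
Let $J$ be a formally integrable bundle ACS on $\Pi|_{\bar X}$. If the Levi form has at least two negative eigenvalues at $p\in\partial X$, then $\Pi$ has a formally holomorphic section over a neighborhood of $p$ in $\bar X$.
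\end{IntroLocal}

For vector bundles, Gong \cite{Go} proved this with \emph{three} negative eigenvalues; his theorem also covers $C^2$ boundaries and gives sharp finite regularity. The number two is optimal, by Proposition \ref{oneneg}.

The starting point of \cite{Te1} was a problem of Donaldson \cite[p.~102]{Do}: to trivialize, up to the boundary, a topologically trivial holomorphic bundle on a strictly pseudoconvex domain in $\C^n$. The non-compact case of Theorem \ref{main} allows us to remove the word ``strictly''.

\begin{IntroOka}
Let $\Omega$ be Stein and let $X\Subset\Omega$ have smooth pseudoconvex boundary. Every formally integrable bundle ACS on $\bar X\times G$ admits a global formally holomorphic section.
\end{IntroOka}

See \cite{Fo} for the history of the strictly pseudoconvex case. For vector bundles on domains in $\C^n$, the Oka--Grauert principle with smooth boundary values was studied by Sebbar \cite{Se}, and we claim no priority for that case of Theorem \ref{oka}.

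The hypotheses of Theorem \ref{main} raise two questions.
\begin{enumerate}[(Q1)]
\item Is pseudoconvexity alone enough in (A)? If not, can one at least drop the exhaustion requirement?
\item In a Stein manifold, is it enough that the Levi form nowhere has exactly one negative eigenvalue?
\end{enumerate}
All the answers are negative. Let $\Delta\subset\C$ be the unit disc.

\begin{IntroEx}
The extension property fails for
\begin{enumerate}[\rm (1)]
\item $\Delta\times Y\subset\C\times Y$, where $Y$ is an elliptic curve or $Y=\C^2\setminus\{0\}$;
\item a smooth bounded domain in $\C^4$ whose Levi form, at each boundary point, is positive semidefinite or has at least two negative eigenvalues.
\end{enumerate}
\end{IntroEx}

Beyond parts (3) and (4) of Corollary \ref{cor}, we do not obtain a necessary and sufficient condition for the extension property.

\section{Strong integrability at points with two negative Levi eigenvalues}\label{secLocal}

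With respect to a smooth local section $\tau$ of $\Pi$, a bundle ACS is described by a $\g$-valued $(0,1)$-form $A$. A section $\tau k$ is holomorphic if and only if $(\db k)k^{-1}+A=0$. In particular, every bundle ACS $J$ on $\Pi|_{\bar X}$ extends to a smooth, in general non-integrable, bundle ACS $J_0$ on $\Pi$.

We use two known results. By Grauert's theorem \cite{Gr}, a topologically trivial holomorphic principal bundle on a Stein manifold is holomorphically trivial. By \cite[Section 2]{Te1}, which rests on \cite{Ca2}, a formally integrable bundle ACS has formally holomorphic local sections at every point near which the boundary is pseudoconvex. The second fact also follows from case (A) of Theorem \ref{main}, whose proof does not use this section.

\begin{prop}\label{local}
Let $J$ be a formally integrable bundle ACS on $\Pi|_{\bar X}$. If the Levi form has at least two negative eigenvalues at $p\in\partial X$, then $\Pi$ has a formally holomorphic section over a neighborhood of $p$ in $\bar X$.
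\end{prop}

\begin{proof}
Choose coordinates $z=(z_1,z_2)$, $w=(z_3,\dots,z_n)$ centered at $p$ and a defining function
\[
\rho=\re z_n+\mathcal H(z,w)+O(|(z,w)|^3),
\]
where $\mathcal H$ is a Hermitian form with $\mathcal H(z,0)=-2|z|^2$. For some $C>0$ we have, near $0$,
\begin{equation}\label{normal}
\rho\le \re z_n+C|w|^2-|z|^2,\qquad \partial\rho/\partial(\re z_n)>0.
\end{equation}
Let $e_1,\dots,e_n$ be the standard basis, and let subscripts on $\rho$ denote holomorphic derivatives at $x$. For $x$ near $0$ put
\[
v(x)=e_1-\frac{\rho_1}{\rho_n}e_n,\qquad q(x)=-\frac1{2\rho_n}\Big(\sum_{j,k}\rho_{jk}v_jv_k\Big)e_n .
\]
Then $v(0)=e_1$ and $q(0)=0$. By Taylor's formula, for small $x$ and $\zeta\in\C$,
\begin{equation}\label{disc}
\rho\big(x+\zeta v(x)+\zeta^2q(x)\big)\le\rho(x)-|\zeta|^2 .
\end{equation}

Let $V\subset\C^{n-2}$ be the ball $\{\re z_n+C|w|^2<0\}$, so that $0\in\partial V$. The set $\C^2\times\bar V$ has pseudoconvex boundary, and near $0$ it lies in $\bar X$. Hence $\Pi$ has a smooth section $\tau$ near $0$ which is formally holomorphic over $\C^2\times\bar V$. Fix $r>0$ so small that \eqref{disc} holds for $|\zeta|\le r$, and that \eqref{normal} holds and $\tau$ is defined near $\bar P\times\{0\}$, where $P=\{|z_1|,|z_2|<2r\}$. Put $U_i=P\cap\{|z_i|>r/2\}$ for $i=1,2$.

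\smallskip
\emph{Step 1. There are a ball $B\subset\C^{n-2}$ about $0$ and a holomorphic section $\tau e^{\sigma}$ over $U_1\times B\subset X$, where $\sigma$ is smooth and $\sigma(\cdot,0)=0$, with the following property. The restriction of $\sigma$ to $U_1\times(B\cap V)$ extends to a holomorphic map $\mu:P\times(B\cap V)\to\g$, and $\mu(\cdot,w)\to0$ uniformly as $w\to0$.}

By \eqref{normal}, $\bar U_i\times\{0\}$ has a Stein neighborhood in $X$. Grauert's theorem gives holomorphic sections $s_i$ near $\bar U_i\times\{0\}$. After multiplying them by holomorphic $G$-valued functions of $z$, we may assume $s_i(\cdot,0)=\tau(\cdot,0)$. For small $w$ write $\tau=s_ie^{\lambda_i}$ and $s_2=s_1e^{\gamma}$, where $\lambda_i$ and $\gamma$ vanish for $w=0$. The map $\gamma$ is holomorphic. The maps $\lambda_i$ are smooth, and they are holomorphic where $w\in V$.

Let $\cW$ be the Banach Lie algebra of $\g$-valued Laurent series $\sum c_{jk}z_1^jz_2^k$ with finite norm $\sum|c_{jk}|\sup_{U_1\cap U_2}|z_1^jz_2^k|$. It is the direct sum of four closed subalgebras $\cW^{\pm\pm}$, according to the signs of $j$ and $k$; the exponent $0$ counts as positive. Let $*$ be the Campbell--Hausdorff product near $0$. By the inverse function theorem, every small element of $\cW$ has a unique decomposition $\xi*o*\eta$ with small factors
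\[
\xi\in\cW^{++}\oplus\cW^{-+},\qquad o\in\cW^{--},\qquad\eta\in\cW^{+-},
\]
and the factors depend holomorphically on the element. Let $\xi(w)$ be the first factor of $\gamma(\cdot,w)$. It is a holomorphic function on $U_1\times B$ for small $B$, and $\xi(0)=0$. Put $\sigma=(-\lambda_1)*\xi$. Then $\tau e^\sigma=s_1e^\xi$ is holomorphic.

For $w\in V$ near $0$, we have $\lambda_1(\cdot,w)\in\cW^{++}\oplus\cW^{-+}$ and $\lambda_2(\cdot,w)\in\cW^{++}\oplus\cW^{+-}$. Both depend holomorphically on $w$ and tend to $0$ as $w\to0$. In the second subalgebra, factor $-\lambda_2=\mu*\eta'$ with $\mu\in\cW^{++}$ and $\eta'\in\cW^{+-}$. Then
\[
\gamma=\lambda_1*(-\lambda_2)=(\lambda_1*\mu)*0*\eta' .
\]
Uniqueness gives $\xi=\lambda_1*\mu$, that is, $\sigma=\mu$. This proves Step 1.

\smallskip
\emph{Step 2. A Riemann--Hilbert problem on discs.}
For $m=(x,v,q)\in(\C^n)^3$ near $m_0=(0,e_1,0)$, let $\phi_m(\zeta)=x+\zeta v+\zeta^2q$ on $D=\{|\zeta|\le r\}$. Then $\phi_m(\partial D)\subset U_1\times B$. Let $A$ be the form of $J_0$ with respect to $\tau$; it vanishes over $P\times\bar V$ for small $w$. Consider the equations
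\begin{equation}\label{RH}
(\db e^f)e^{-f}+\phi_m^*A=0\ \text{ on }D,\qquad f=(\sigma\circ\phi_m)*\eta\ \text{ on }\partial D .
\end{equation}
The unknowns are $f\in C^{1,1/2}(D,\g)$ and $\eta\in C^{1,1/2}(\partial D,\g)$, and $\eta$ is required to have only strictly negative Fourier modes. For $m=m_0$ the pair $(0,0)$ is a solution. The linearization $(f,\eta)\mapsto(\db f,f|_{\partial D}-\eta)$ is an isomorphism onto $C^{0,1/2}(D)\times C^{1,1/2}(\partial D)$. Therefore \eqref{RH} has a unique small solution $(f_m,\eta_m)$, smooth in $m$, for $m$ in a ball $\mathcal M$ about $m_0$. Put
\[
\hat s(m)=\tau(x)e^{f_m(0)}\in\Pi_x .
\]

We claim that $\hat s$ is holomorphic on the open set $\mathcal M^\circ=\{m\in\mathcal M:\phi_m(D)\subset X\}$. For $m'\in\mathcal M^\circ$, the pull-back of $\Pi$ by $(m,\zeta)\mapsto\phi_m(\zeta)$ is holomorphically trivial near $\{m'\}\times D$. In such a trivialization, $(\tau\circ\phi_m)e^{f_m}$ is a $G$-valued map $k(m,\zeta)$ which is holomorphic in $\zeta$. On $\partial D$ we have $k=k'e^{\eta_m}$, where $k'$ represents $\tau e^\sigma$ and so is holomorphic in $m$. Hence
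\[
k^{-1}\db_mk=e^{-\eta_m}\db_me^{\eta_m}\quad\text{on }\partial D .
\]
The left side extends holomorphically in $\zeta$ to the disc, while the right side has only strictly negative modes. Thus $\db_mk=0$, which proves the claim.

\smallskip
\emph{Step 3. Conclusion.}
Fix a small $t_0>0$ and let $m_1=(-t_0e_n,e_1,0)$. For $m$ near $m_1$ we have $\phi_m(D)\subset P\times(B\cap V)$, and the small solution of \eqref{RH} is $(\mu\circ\phi_m,0)$. So, near $m_1$, the value $\hat s(m)=\tau(x)e^{\mu(x)}$ does not depend on $(v,q)$. The derivatives of $\hat s$ with respect to $v$ and $q$ are holomorphic sections of the pull-back of $\ad(\Pi)$ to $\mathcal M^\circ$. They therefore vanish on the component of $\mathcal M^\circ$ containing $m_1$.

For $x\in X$ near $0$, the point $(x,v(x),q(x))$ lies in that component. Indeed, by \eqref{normal} and \eqref{disc}, the path $(x-te_n,v(x),q(x))$, $0\le t\le t_0$, stays in $\mathcal M^\circ$, and it ends near $m_1$. By the chain rule, the section $x\mapsto\hat s(x,v(x),q(x))$ is holomorphic on $X$ near $0$. It is smooth on a full neighborhood of $0$.
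\end{proof}

\section{Extension of holomorphic bundles across the boundary}\label{secMain}

In this section we prove the main result.

\begin{thm}\label{main}
Suppose that every connected component $S$ of $\partial X$ satisfies one of the following conditions.
\begin{enumerate}[\rm (A)]
\item $S$ is pseudoconvex, and there is a smooth strictly plurisubharmonic function on a neighborhood of $S$ whose restriction to $S$ is an exhaustion.
\item The Levi form has at least two negative eigenvalues at every point of $S$.
\end{enumerate}
Then $X$ has the extension property.
\end{thm}

For a real function $f$ we write
\[
H(f)=i\partial\db f,\qquad Q(f)=i\partial f\wedge\db f,
\]
and we identify real $(1,1)$-forms with Hermitian forms.

\begin{rem}\label{whenA}
A pseudoconvex component $S$ clearly satisfies (A) if $\Omega$ is Stein. In general it is enough to find a smooth $\psi_0$ near $S$ which exhausts $S$ and whose Hessian $H(\psi_0)$ is positive definite on the null spaces of the Levi form. Indeed, let $\rho$ be a defining function and put $\psi=\psi_0+f_1\rho+f_2\rho^2$. Along $S$, a sufficiently large smooth function $f_1$ makes $H(\psi)$ positive on the complex tangent spaces, and a sufficiently large $f_2$ then makes it positive definite. In particular (A) holds if $S$ is strictly pseudoconvex.

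It also holds if $S$ is pseudoconvex of finite type. By \cite{Ca1}, each point of $S$ then has a fixed neighborhood carrying smooth functions $0\le\lambda\le1$ with arbitrarily large Hessian along $S$. Take a locally finite cover by such neighborhoods, and cut-off functions $\theta_j$ with $\sum\theta_j^2=1$ on $S$. We have
\[
H(\theta^2e^\lambda)\ge e^\lambda\big(\theta^2H(\lambda)+H(\theta^2)-4Q(\theta)\big).
\]
So $\psi_0$ is obtained by adding a suitable sum $\sum\theta_j^2e^{\lambda_j}$ to any exhaustion of $S$.
\end{rem}

The components of $\partial X$ have pairwise disjoint neighborhoods, so it suffices to extend a given structure $J$ across one component $S$.

\begin{proof}[Proof of Theorem \ref{main} in case {\rm (B)}]
By Levi's extension theorem, a holomorphic function on $X$ near a point $p\in S$ extends holomorphically to a neighborhood of $p$. The same holds for a holomorphic map $k$ to $G$ (compare \cite{ASY}). Indeed, the form $k^{-1}dk$ extends to a ball about $p$, still satisfies the Maurer--Cartan equation, and can be integrated there.

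By Proposition \ref{local}, $S$ has a locally finite cover by relatively open subsets of $\bar X$ over which there are formally holomorphic sections. The transition maps have holomorphic germs along $S$. These germs are unique, so they satisfy the cocycle relations. After shrinking the cover we obtain a holomorphic $G$-bundle $P'$ on a neighborhood $O$ of $S$, and a formally holomorphic isomorphism $P'\to\Pi$ over $\bar X\cap O$. This is a smooth section over $\bar X\cap O$ of the fibre bundle $\operatorname{Iso}(P',\Pi)$, so it extends smoothly to a neighborhood of $S$. Transporting the complex structure of $P'$ gives the extension of $J$.
\end{proof}

For the rest of the section $S$ satisfies (A). Put $E=\ad(\Pi)$. The bundle ACS on $\Pi$ form an affine space over $A^{0,1}(E)$. Each of them, say $I$, defines an operator $\db_I$ on $E$-valued forms and a form $F_I\in A^{0,2}(E)$. Locally these are $\db+[A\wedge\cdot\,]$ and $\db A+\frac12[A\wedge A]$. The structure $I$ is (formally) integrable if and only if $F_I=0$, and
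\begin{equation}\label{MC}
F_{I+a}=F_I+\db_Ia+\tfrac12[a\wedge a],\qquad \db_I^2=[F_I\wedge\cdot\,],\qquad\db_IF_I=0 .
\end{equation}
We may assume $n\ge2$. Let $J_0$ be a smooth extension of $J$. The form $F_0=F_{J_0}$ vanishes on $\bar X$, hence to infinite order along $S$. We look for a form $a$ on an exterior collar of $S$, vanishing to infinite order along $S$, with $F_{J_0+a}=0$.

\medskip\noindent\emph{The weight and the metric.}
The symbol $\lesssim$ denotes an inequality up to a factor depending only on $n$ and $\dim G$. Two constants $\epsilon\in(0,1)$ and $N\ge4$, which also depend only on $n$ and $\dim G$, will be fixed in Lemma \ref{basic}.

Fix a volume form $dV$ on $\Omega$ and a Hermitian metric on $E$ with $|[\xi,\eta]|\le|\xi||\eta|$. They define a metric on $E\otimes K_\Omega^{-1}$. Consider the unitary connection on this bundle with $(0,1)$-part $\db_{J_0}$, and let $R$ be the $(1,1)$-part of its curvature. Fix a Hermitian metric $\omega_0$ on $\Omega$ so large that $|R|_{\omega_0}\le\epsilon$.

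Let $\psi$ be the function in (A) and $\rho$ a defining function for $X$ near $S$. Choose a closed neighborhood $T$ of $S$, disjoint from the other boundary components, on which $d\rho\ne0$ and $\psi$ is strictly plurisubharmonic and proper. We may assume $\psi\ge0$ on $T$. Pseudoconvexity gives a continuous function $C_0$ on $T$ with
\begin{equation}\label{Levi}
H(\rho)(v)\ge-C_0\big(|\rho||v|^2+|v||\partial\rho(v)|\big)
\end{equation}
for all $(1,0)$-vectors $v$. To see this, decompose $v$ along $\ker\partial\rho$ and its orthogonal complement, and note that the least eigenvalue of $H(\rho)|_{\ker\partial\rho}$ is locally Lipschitz and is non-negative on $S$.

On $T^+=T\cap\{\rho>0\}$ put
\[
\ell=\log\rho,\qquad\beta=Q(\ell).
\]
Since $H(\ell)=H(\rho)/\rho-\beta$, inequality \eqref{Levi} yields $H(\ell)+2\beta\ge-C_1\omega_0$ for a continuous function $C_1\ge1$ on $T$. As $\psi$ is proper, there are smooth non-negative functions $u_1,u_2$ on $T$, both convex increasing functions of $\psi$, with
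\[
H(u_1)\ge2C_1\omega_0,\qquad H(u_2)\ge4Q(u_1).
\]
Put $\phi=\ell+u_1$ and $\gamma=H(\phi)+2\beta$. Then
\begin{equation}\label{gamma}
\gamma\ge C_1\omega_0,\qquad-\gamma-2\beta\le H(\ell)\le\gamma,\qquad H(u_2)\ge2Q(\phi)-4\beta .
\end{equation}

From now on, $f=O(h)$ means that for every $j$ we have $|f|\le C_jh$ on $T^+\cap\{\psi\le j\}$. Let $\nabla$ denote a fixed smooth connection on the bundles over $\Omega$. Since $F_0$ is flat along $S$, we can choose $t_1\ge2$ and $t_{j+1}\ge t_j+2$ such that
\[
|\nabla^iF_0|_{\omega_0}\le e^{(N+j)\phi}\quad\text{on }\{\psi\le j,\ \phi\le-t_j\}\text{ for }i\le j .
\]
Let $\theta$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[2,\infty)$, with $0\le\theta'\le1$. Define $\chi:\mathbb R\to\mathbb R$ by
\[
\chi(0)=0,\qquad\chi'(t)=N+\sum_{j\ge1}\theta(-t-t_j).
\]
Then $N\le\chi'(t)\le N+|t|$ and $-1\le\chi''\le0$. Each higher derivative of $\chi$ is bounded, and $\chi'(t)\to\infty$ as $t\to-\infty$. Moreover $\chi(t)\ge(N+j)t$ on $[-t_{j+1},0]$. Define
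\[
\varphi=\chi(\phi)+u_2,\qquad\sigma=e^{\varphi/4},\qquad\omega=H(\varphi)+9\chi'(\phi)\beta .
\]
The properties of $\chi$ give
\begin{equation}\label{flat}
\sigma=O(\rho^m)\ \text{ for all }m,\qquad|\nabla^iF_0|_{\omega_0}=O(e^{\varphi})\ \text{ for all }i .
\end{equation}
Since $\omega=\chi'\cdot(\gamma+7\beta)+\chi''Q(\phi)+H(u_2)$ and $\chi'\ge4$, it follows from \eqref{gamma} that
\begin{equation}\label{omega}
\chi'\cdot(\gamma+6\beta)+Q(\phi)\le\omega\le\chi'\cdot\big(\gamma+H(u_2)+7\beta\big).
\end{equation}
In particular $\omega\ge\omega_0$ is a Hermitian metric on $T^+$. For $E$-valued $(0,q)$-forms on $U\subset T^+$ put
\[
\|u\|_U^2=\int_U|u|_\omega^2e^{-\varphi}dV .
\]

Let $\kappa$ be a smooth, convex, increasing, unbounded function, to be chosen later. For $0\le s\le1$ put
\[
\phi_s=\phi+u_2+\kappa(\psi+s)+s,\qquad D_s=\{x\in T^+:\phi_s(x)<0\}.
\]
The collars $D_s$ decrease as $s$ increases, and $\bar X\cup D_s$ is a neighborhood of $S$. By taking $\kappa$ large we can place $\bar D_0$ in any given neighborhood of $S$. We always assume that $\bar D_0$ lies in the interior of $T$.

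\medskip\noindent\emph{The linearized equation.}
We first modify $\omega$ and $\varphi$ near the outer boundary of a collar.

\begin{lem}\label{basic}
Let $0\le s<s'\le1$. On $D_s$ there are a complete Hermitian metric $\tilde\omega\ge\omega$ and a smooth function $\tilde\varphi\ge\varphi$, equal to $\omega$ and $\varphi$ on $D_{s'}$, with the following property. If $a\in A^{0,1}(D_s,E)$ satisfies $|a|_\omega\le\epsilon$ and $\cD=\db_{J_0+a}$, then
\begin{equation}\label{est}
\|u\|^2\lesssim\|\cD u\|^2+\|\cD^*u\|^2
\end{equation}
for all compactly supported $u\in A^{0,q}(D_s,E)$ with $q\ge2$. Here $\|u\|^2=\int|u|^2_{\tilde\omega}e^{-\tilde\varphi}dV$, and $\cD^*$ is the corresponding formal adjoint.
\end{lem}

\begin{proof}
Choose a smooth convex function $\lambda$ on $(-\infty,0)$ which vanishes on $(-\infty,s-s']$ and satisfies $\lambda''(t)=t^{-2}$ near $0$. There is a constant $\Lambda>0$ with
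\[
\lambda''\le1+\Lambda(\lambda')^2 .
\]
This is clear near $0$. Elsewhere it follows by compactness, because $\lambda'>0$ wherever $\lambda''\ge1$.

Below, the derivatives of $\lambda$ are evaluated at $\phi_s$ and those of $\chi$ at $\phi$. Put $\gamma_s=H(\phi_s)+2\beta$, so that $\gamma_s\ge\gamma+H(u_2)$, and
\begin{gather*}
\omega'=H(\lambda(\phi_s))+9\lambda'\beta=\lambda'\cdot(\gamma_s+7\beta)+\lambda''Q(\phi_s),\\
\tilde\omega=\omega+\omega',\qquad\tilde\varphi=\varphi+(1+N\Lambda)\lambda(\phi_s),\qquad\nu=\chi'+\lambda'\ge N .
\end{gather*}
On $D_{s'}$ we have $\phi_s<s-s'$, so nothing is changed there. By \eqref{omega},
\begin{equation}\label{tomega}
\nu(\gamma+6\beta)+Q(\phi)+\lambda''Q(\phi_s)\le\tilde\omega\le\nu(\gamma_s+7\beta)+\lambda''Q(\phi_s).
\end{equation}

Along a path of finite $\tilde\omega$-length, the first inequality shows that $\ell$ stays bounded and $\phi_s$ stays away from $0$. Since $\kappa(\psi+s)<-\ell$ on $D_s$, the function $\psi$ stays bounded too. The path thus remains in a compact subset of $D_s$, and $\tilde\omega$ is complete.

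Next we estimate the curvature. Put
\[
\Theta=H(\varphi+\lambda(\phi_s))=\tilde\omega-9\nu\beta .
\]
The form $\beta$ has rank one and $9\nu\beta\le\frac32\tilde\omega$. Therefore $n-1$ eigenvalues of $\Theta$ with respect to $\tilde\omega$ are equal to $1$, and the remaining one is at least $-\frac12$. The second inequality in \eqref{tomega} gives $\omega'\ge(\lambda'/\nu)\tilde\omega$, hence $H(\lambda(\phi_s))\ge(\lambda'/\nu)\Theta$. Thus
\[
H(\tilde\varphi)\ge\mu\Theta,\qquad\text{where }\mu=1+N\Lambda\lambda'/\nu .
\]
For $q\ge2$, the sum of the $q$ least eigenvalues of $H(\tilde\varphi)$ is therefore at least $\mu/2$.

The torsion of $\tilde\omega$ is
\[
d\tilde\omega=9\,d(\nu\beta)=9(\chi''d\phi+\lambda''d\phi_s)\wedge\beta-9\nu H(\ell)\wedge d\ell .
\]
By \eqref{gamma} and \eqref{tomega}, the $\tilde\omega$-norms satisfy
\[
|\beta|\lesssim\nu^{-1},\quad|d\ell|^2\lesssim\nu^{-1},\quad|d\phi|\lesssim1,\quad\lambda''|d\phi_s|^2\lesssim1,\quad|\nu H(\ell)|\lesssim1 .
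\]
Consequently
\[
|d\tilde\omega|^2\lesssim(1+\lambda'')\nu^{-2}+\nu^{-1}\lesssim N^{-1}+\Lambda\lambda'/\nu=\mu/N .
\]

Now regard $u$ as an $(n,q)$-form with values in $E\otimes K_\Omega^{-1}$, and multiply the metric of this bundle by $e^{-\tilde\varphi}$. The usual $L^2$-norm of $u$ for $\tilde\omega$ is then $\|u\|$. Let $D'+D''$ be the unitary connection with $D''=\db_{J_0}$. The Bochner--Kodaira--Nakano identity for Hermitian metrics \cite[Chapter VII, \S1]{De} reads
\[
\Delta''=\Delta'+[\,iR+H(\tilde\varphi),\Lambda_{\tilde\omega}]+[D',\tau^*]-[D'',\bar\tau^*],\qquad\tau=[\Lambda_{\tilde\omega},\partial\tilde\omega].
\]
It follows from the first order commutation relations, which hold for every unitary connection, and from the Jacobi identity. In particular it does not require $(D'')^2=0$. On $(n,q)$-forms, $[H(\tilde\varphi),\Lambda_{\tilde\omega}]$ is bounded below by the sum of the $q$ least eigenvalues of $H(\tilde\varphi)$. Also $|\tau|\lesssim|d\tilde\omega|$. Integration by parts and the Cauchy--Schwarz inequality give
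\[
\tfrac32\big(\|D''u\|^2+\|D''^*u\|^2\big)\ge\int\Big(\frac\mu2-C\epsilon-\frac{C\mu}N\Big)|u|^2_{\tilde\omega}e^{-\tilde\varphi}dV,
\]
where $C$ depends only on $n$ and $\dim G$. For large $N$ and small $\epsilon$, the right side is at least $\frac14\|u\|^2$. Finally $\cD-D''=[a\wedge\cdot\,]$ has operator norm $\lesssim\epsilon$. Decreasing $\epsilon$ once more gives \eqref{est}.
\end{proof}

Since $\cD^2\ne0$, we cannot expect to solve $\cD b=F_{J_0+a}$ exactly. The next lemma solves it up to a quadratic error.

\begin{lem}\label{linear}
Let $s,s',a,\cD$ be as in Lemma \ref{basic}, and put $F=F_{J_0+a}$. Suppose that $M=\sup_{D_s}|F|_\omega$ and $\|F\|_{D_s}$ are finite. Then there is a smooth $v\in A^{0,2}(D_{s'},E)$ such that the forms $b=\cD^*v$, $c=\cD v$ and $g=\cD^*c$ satisfy $\cD b+g=F$ and
\[
\|v\|_{D_{s'}}+\|b\|_{D_{s'}}+\|c\|_{D_{s'}}\lesssim\|F\|_{D_s},\qquad\|g\|_{D_{s'}}\lesssim M\|F\|_{D_s}.
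\]
\end{lem}

\begin{proof}
We work on $D_s$ with the norms of Lemma \ref{basic}, and restrict to $D_{s'}$ at the end. Note that $\|F\|\le\|F\|_{D_s}$ and $|F|_{\tilde\omega}\le M$. Complete the space of compactly supported $(0,2)$-forms with respect to the right side of \eqref{est}. The Riesz representation theorem gives an element $v$ of this completion with
\[
(\cD\cD^*+\cD^*\cD)v=F,\qquad\|v\|+\|b\|+\|c\|\lesssim\|F\| .
\]
By ellipticity $v$ is smooth. Write $\cF=\cD^2=[F\wedge\cdot\,]$. By \eqref{MC},
\begin{equation}\label{ids}
\cD c=\cF v,\qquad\cD g=-\cF b,\qquad\cD^*b=\cF^*v,\qquad\cD^*g=\cF^*c .
\end{equation}
By completeness there are compactly supported functions $0\le\theta_i\le1$ with $\theta_i\to1$ and $\sup|d\theta_i|\to0$. We have
\[
\|\theta_ig\|^2=\langle\cD(\theta_i^2g),c\rangle\lesssim M\|b\|\|c\|+\sup|d\theta_i|\,\|\theta_ig\|\|c\| .
\]
Hence $\|g\|^2\lesssim M\|F\|\|c\|$. Apply \eqref{est} to the $(0,3)$-forms $\theta_ic$ and let $i\to\infty$. This gives
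\[
\|c\|^2\lesssim\|\cF v\|^2+\|g\|^2\lesssim M^2\|F\|^2+M\|F\|\|c\| .
\]
So $\|c\|\lesssim M\|F\|$, and therefore $\|g\|\lesssim M\|F\|$.
\end{proof}

\medskip\noindent\emph{The iteration.}
To pass from $L^2$-bounds to pointwise bounds we use Lemma \ref{charts} of the Appendix. It provides a neighborhood $O$ of $S$ and, for each $x\in O\cap T^+$, a small chart $\Phi_x$ defined on the unit ball $\B\subset\C^n$. In these charts our operators have uniformly bounded coefficients. Neither $O$ nor the charts depend on $\kappa$. We assume $\bar D_0\subset O$.

For $k\ge0$ put $s_k=1-2^{-k}$ and $s_k'=\frac12(s_k+s_{k+1})$. Let $B_k\subset\B$ be the ball about $0$ of radius $2^{-k-2}=s_{k+1}-s_k'$. By Lemma \ref{charts}(2) and the monotonicity of $\kappa$, we have $\phi_{s_k'}\circ\Phi_x\le\phi_{s_{k+1}}(x)$ on $B_k$. Thus
\begin{equation}\label{nest}
\Phi_x(B_k)\subset D_{s_k'}\quad\text{for }x\in D_{s_{k+1}} .
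\end{equation}
Let $\|\cdot\|_{j;B}$ be the sum of the $C^{0,1/2}(B)$-norms of the derivatives of order at most $j$, and put
\[
|u|_{j,k}=\sup_{x\in D_{s_k}}\sigma(x)^{-1}\|\Phi_x^*u\|_{j;B_k}.
\]
These norms increase with $j$ and decrease with $k$. By Lemma \ref{charts}(3), forms of degree at most $2$ satisfy
\begin{equation}\label{sup}
\sup\nolimits_{D_{s_k}}|u|_\omega\le|u|_{0,k}.
\end{equation}

Start with $a_0=0$. Given $a_k$, put
\[
F_k=F_{J_0+a_k},\qquad m_{j,k}=|F_k|_{j,k}+\|F_k\|_{D_{s_k}} .
\]
If $|a_k|_{0,k}\le\epsilon$ and $m_{0,k}<\infty$, then Lemma \ref{linear} applies to $(s_k,s_k',a_k)$. It gives forms $v_k,b_k,c_k,g_k$ on $D_{s_k'}$, and we put $a_{k+1}=a_k-b_k$ there. By \eqref{MC},
\begin{equation}\label{next}
F_{k+1}=g_k+\tfrac12[b_k\wedge b_k].
\end{equation}

\begin{lem}\label{step}
Suppose in addition that $|a_k|_{j,k}+|F_k|_{j,k}\le K$ for some $j\ge0$. Then
\[
|b_k|_{j+1,k+1}\le C^{k+1}m_{j,k},\qquad m_{j+1,k+1}\le C^{k+1}m_{j,k}^2,
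\]
where $C=C(j,K)\ge1$ is independent of $k$ and $\kappa$.
\end{lem}

\begin{proof}
Fix $x\in D_{s_{k+1}}$ and let $r=\rho(x)^5$. By \eqref{nest} we can pull everything back to $B_k$. There we form adjoints using the metric $r^{-2}\Phi_x^*\omega$, which multiplies $\cD^*$ by $r^2$. Accordingly put
\[
v=r^{-2}\Phi_x^*v_k,\quad b=\Phi_x^*b_k,\quad c=r^{-2}\Phi_x^*c_k,\quad g=\Phi_x^*g_k,\quad F=\Phi_x^*F_k .
\]
These forms satisfy the same identities as before. With $\cL=\cD+\cD^*$, \eqref{ids} gives
\begin{gather}
\cL v=b+c,\qquad\cL(b+c)=F+(\cF+\cF^*)v,\label{sys1}\\
\cL g=-\cF b+\cF^*c .\label{sys2}
\end{gather}
The operator $\cL$ is uniformly elliptic of first order, and $a_k$ enters it only in terms of order zero. By Lemma \ref{charts}(1), the hypothesis, and $\sigma(x)\le1$, the coefficients of $\cL$, $\cF$ and $\cF^*$ are bounded in $\|\cdot\|_{j;B_k}$ in terms of $j$ and $K$.

Let $B'=\frac34B_k$. Regard \eqref{sys1} as an elliptic system for the pair $(v,b+c)$. Apply the interior Schauder estimate, whose constant is polynomial in the inverse radius $2^{k+2}$. Bound the $L^2$-norms by Lemmas \ref{charts}(3) and \ref{linear}. With $C$ changing from one occurrence to the next, we obtain
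\[
\|(v,b,c)\|_{j+1;B'}\le C^{k+1}\big(\|F\|_{j;B_k}+\|(v,b,c)\|_{L^2(B_k)}\big)\le C^{k+1}\sigma(x)m_{j,k}.
\]
This proves the first inequality. By Lemma \ref{linear} and \eqref{sup} we have $\|g_k\|_{D_{s_k'}}\lesssim m_{j,k}^2$. The Schauder estimate for \eqref{sys2} therefore gives
\[
\|g\|_{j+1;B_{k+1}}\le C^{k+1}\big(\|F\|_{j;B'}\|(b,c)\|_{j;B'}+\|g\|_{L^2(B')}\big)\le C^{k+1}\sigma(x)m_{j,k}^2 .
\]
By \eqref{next}, these two estimates bound $|F_{k+1}|_{j+1,k+1}$ as required. Finally, by \eqref{sup},
\[
\|F_{k+1}\|_{D_{s_{k+1}}}\lesssim\|g_k\|_{D_{s_k'}}+|b_k|_{0,k+1}\|b_k\|_{D_{s_k'}}\le C^{k+1}m_{j,k}^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} in case {\rm (A)}]
Let $C=C(0,2)$ and $y_k=C^{k+2}m_{0,k}$. By \eqref{flat} we have $|F_0|_\omega^2e^{-\varphi}=O(1)$. Together with the last assertion of Lemma \ref{charts}(1), this shows that $m_{0,0}$ is as small as we wish when $D_0$ is thin enough. Fix $\kappa$ so that $y_0\le\epsilon/2$.

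As long as $|a_k|_{0,k}\le\epsilon$ and $y_k\le1$, Lemma \ref{step} gives $y_{k+1}\le y_k^2$ and $|b_k|_{0,k+1}\le y_k$. By induction, the iteration never stops, and
\[
y_k\le y_0^{2^k},\qquad|a_k|_{0,k}\le\sum_{i<k}y_i\le\epsilon .
\]

Call a sequence \emph{rapid} if its product with $t^k$ is bounded for every $t>0$. We claim that, for every $j$, the sequence $|a_k|_{j,k}$ is bounded and $m_{j,k}$ is rapid. This has just been shown for $j=0$. If it holds for $j$, then Lemma \ref{step} applies with one constant $K$ for all $k$. Hence $|b_k|_{j+1,k+1}$ and $m_{j+1,k+1}$ are rapid. Moreover $m_{j+1,0}<\infty$ by Lemma \ref{charts}(1), and $|a_k|_{j+1,k}\le\sum_i|b_i|_{j+1,i+1}$. This proves the claim for $j+1$.

In particular $\sum_k|b_k|_{j,k+1}<\infty$ for all $j$. By Lemma \ref{charts}(4), on $D_1$ we have
\[
|\nabla^jb_k|_{\omega_0}\le|b_k|_{j,k+1}\cdot O(\rho^{-7(j+1)}\sigma),
\]
uniformly in $k$. So $a=-\sum_kb_k$ converges in $C^\infty(D_1)$. By \eqref{flat}, $a$ and all its derivatives tend to $0$ at $S$, locally uniformly. Extended by zero over $X\cup S$, the form $a$ is therefore smooth on the open set $X\cup S\cup D_1$. On $D_1$ we have $F_{J_0+a}=\lim F_k=0$. Thus $J_0+a$ is an integrable extension of $J$ across $S$.
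\end{proof}

\section{Global trivializations on weakly pseudoconvex domains}

We now apply Theorem \ref{main} to Donaldson's problem.

\begin{thm}\label{oka}
Let $\Omega$ be Stein and let $X\Subset\Omega$ have smooth pseudoconvex boundary. Every formally integrable bundle ACS on $\bar X\times G$ admits a global formally holomorphic section.
\end{thm}

In \cite{Te1} the strictly pseudoconvex case is obtained by applying Grauert's theorem on a small Stein neighborhood of $\bar X$. Here there may be no such neighborhood. We reach $\partial X$ from inside, by a variant of Grauert's bump method.

Call a relatively compact open subset $Z$ of a complex manifold \emph{admissible} if it has smooth pseudoconvex boundary and there is a strictly plurisubharmonic function near $\bar Z$. By Kohn's theorem \cite{Ko1,Ko2}, if $Z$ is admissible, then every $\db$-closed form in $A^{0,1}(\bar Z)$ equals $\db f$ for some $f\in C^\infty(\bar Z)$. The following way of producing pseudoconvex subdomains is standard; compare \cite{Be}.

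\begin{lem}\label{cut}
Let $\rho$ be a defining function of an open set with smooth pseudoconvex boundary in a Hermitian manifold with metric $\omega_0$. Let $K$ be compact and $c>0$. There is a smooth function $\vartheta$, with $\vartheta=0$ on $(-\infty,0]$ and $\vartheta'>0$ on $(0,\infty)$, with the following property. If $t>0$, if $H(u)\ge c\,\omega_0$ on $K$, and if $\rho'=\rho+t\vartheta(u)$, then $H(\rho')\ge0$ on $\ker\partial\rho'$ at all points of $K\cap\{\rho'=0\}$.
\end{lem}

\begin{proof}
Inequality \eqref{Levi} holds on $K$ with a constant $C_0$. Let $\vartheta_0\geq 0$ be smooth and convex with zero set $(-\infty,0]$, and put $\vartheta(y)=e^{Ly}\vartheta_0(y)$. Then $\vartheta'\ge L\vartheta$ and $\vartheta''\ge L\vartheta'$. At the points and vectors in question, $|\rho|=t\vartheta$ and $|\partial\rho(v)|=t\vartheta'|\partial u(v)|$. Hence
\[
H(\rho')(v)\ge t\vartheta'\cdot\big((c-C_0/L)|v|^2-C_0|v||\partial u(v)|+L|\partial u(v)|^2\big),
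\]
which is non-negative for large $L$.
\end{proof}

\begin{lem}\label{kohn}
Let $Z$ be admissible and let $W$ be a holomorphic vector bundle on a neighborhood of $\bar Z$.
\begin{enumerate}[\rm (1)]
\item Every compact subset of $W|_{\bar Z}$ lies in the closure of an admissible open set of $W$ contained in $W|_Z$.
\item Every $\db$-closed $\alpha\in A^{0,1}(\bar Z,W)$ equals $\db f$ for some $f\in C^\infty(\bar Z,W)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $Z=\{\rho<0\}$, let $\psi$ be strictly plurisubharmonic near $\bar Z$, and fix a Hermitian metric on $W$. For large $C$, the function $u=C\psi+\log(1+|\xi|^2)-C'$ is strictly plurisubharmonic near $W|_{\bar Z}$. Choose $C'$ so that $u<0$ on the given compact set and on the zero section over $\bar Z$. Apply Lemma \ref{cut} with $K=W|_{\bar Z}\cap\{u\le1\}$ and $t\vartheta(1)>\max_{\bar Z}|\rho|$. The set $\{\rho'<0\}$ has the required properties. Its boundary is smooth, because $d\rho'=d\rho$ where $u\le0$, and the radial derivative of $\rho'$ along the fibres is positive where $u>0$.

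(2) The form $\alpha$ defines a closed scalar $(0,1)$-form on $W^*|_{\bar Z}$ which is linear on the fibres. By (1) and Kohn's theorem, this form has a smooth primitive on the closed unit ball bundle over $\bar Z$. Let $f$ be the fibre derivative of the primitive along the zero section.
\end{proof}

\begin{lem}\label{rigid}
Let $Y$ be admissible and let $\mathcal P$ be a $G$-bundle on $\bar Y\times\C$ with a formally integrable bundle ACS. Its restrictions to $\bar Y\times\{0\}$ and $\bar Y\times\{1\}$ are isomorphic by a formally holomorphic isomorphism.
\end{lem}

\begin{proof}
Let $\zeta$ be the coordinate on $\C$. The underlying smooth bundle extends to a neighborhood of $\bar Y\times\C$, and $\partial Y\times\C$ satisfies (A). By Theorem \ref{main}, $\mathcal P$ extends holomorphically to a neighborhood of $\bar Y\times\C$. By Lemma \ref{kohn}(1) there is an admissible $Z\subset Y\times\C$ with $\bar Z\supset\bar Y\times\{|\zeta|\le2\}$.

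Lift $\partial/\partial\zeta$ to a smooth $G$-invariant $(1,0)$-vector field on $\mathcal P$. Its $\db$ is a closed $\ad(\mathcal P)$-valued form. By Lemma \ref{kohn}(2), the lift can be corrected to a formally holomorphic invariant lift over $\bar Z$. Integrating the latter along the segments $\{y\}\times[0,1]$ gives the isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{oka}]
By Theorem \ref{main}, the given structure comes from a holomorphic bundle $P$ near $\bar X$. Let $X=\{\rho<0\}$, and let $\psi>0$ be strictly plurisubharmonic on $\Omega$. Cover $\partial X$ by small coordinate balls $\B_1,\dots,\B_m$ centered on $\partial X$, with two properties. First, $P$ is trivial near $\bar\B_j$. Second, $\bar\B_j\cap\{\rho'\le0\}$ is star-shaped for every $\rho'$ sufficiently $C^1$-close to $\rho$. The latter holds for small balls because the boundary is then a graph of small slope. Choose $\eta_j\in C_c^\infty(\B_j)$ with $\eta_j\ge0$ and $\sum\eta_j=1$ near $\partial X$.

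For small $\delta>0$, the functions
\[
u_{lm+j}=\psi-l\delta-\delta(\eta_1+\dots+\eta_j),\qquad l\ge0,\ 0\le j<m,
\]
are uniformly strictly plurisubharmonic on $\bar X$. Fix $i_0$ with $u_{i_0}\le0$ on $\bar X$. By Lemma \ref{cut}, for small $t>0$ the sets $Y_i=\{\rho+t\vartheta(u_i)<0\}$, $i\le i_0$, are admissible and $C^1$-close to $X$. They increase with $i$, with $Y_0\Subset X$ and $Y_{i_0}=X$. Moreover $\bar Y_{i+1}\setminus\bar Y_i\subset\operatorname{supp}\eta_j$ for some $j$ depending on $i$.

Since $X$ is Stein, $P$ is trivial over $\bar Y_0$ by Grauert's theorem. Suppose that $P$ has a formally holomorphic section over $\bar Y_i$. Cover $\bar Y_{i+1}$ by the relatively open sets $\bar Y_{i+1}\setminus\operatorname{supp}\eta_j\subset\bar Y_i$ and $\bar Y_{i+1}\cap\B_j$. Every formally holomorphic map $h:\bar Y_i\cap\bar\B_j\to G$, used as a transition map for this cover, defines a bundle $P_h$ on $\bar Y_{i+1}$. We have $P|_{\bar Y_{i+1}}\cong P_h$ for one such $h$.

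Let $o$ be a star center of $\bar Y_i\cap\bar\B_j$, and put $h_s(z)=h(o+s(z-o))$ for $0\le s\le1$. If $s'$ is close to $s$, then $h_{s'}=h_se^{\xi}$ with $\xi$ formally holomorphic. The transition map $h_se^{\zeta\xi}$ defines a bundle on $\bar Y_{i+1}\times\C$, so $P_{h_s}\cong P_{h_{s'}}$ by Lemma \ref{rigid}. Hence $P_h\cong P_{h_0}$, which is trivial because $h_0$ is constant. The theorem follows by induction on $i$.
\end{proof}

\section{Boundaries across which extension fails}

For $G=\C^*$, a bundle ACS on the trivial bundle is a scalar $(0,1)$-form, and integrability means that this form is $\db$-closed. The local part of the next statement is a version of the known failure of the Poincar\'e lemma at the boundary \cite{AH}; see also \cite[Section 4]{Te1}. We give a short proof, which also yields the global statement on surfaces.

\begin{prop}\label{oneneg}
Suppose that the Levi form at $p\in\partial X$ has one negative and $n-2$ positive eigenvalues. Then there are an open neighborhood $U$ of $p$ and a $\db$-closed form $\alpha\in A^{0,1}(\bar X\cap U)$ which is not $\db$-exact on any neighborhood of $p$ in $\bar X$. In particular $\alpha$ has no closed extension to a neighborhood of $p$ in $\Omega$. If $n=2$, one can take $U=\Omega$.
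\end{prop}

\begin{proof}
Choose coordinates $(z,z',w)\in\C\times\C^{n-2}\times\C$ centered at $p$ and a defining function
\[
\rho=\re w-|z|^2+|z'|^2+o\big(|w|+|z|^2+|z'|^2\big).
\]
If $U$ is a small ball and $t>0$, then $\{z=0,\ w=t\}$ does not meet $\bar X\cap\bar U$. Put
\[
g_t=\frac{\bar w-t}{|z|^2+|w-t|^2},\qquad\alpha_t=\frac{\bar z\,d\bar w-(\bar w-t)\,d\bar z}{(|z|^2+|w-t|^2)^2}.
\]
Then $\db g_t=z\alpha_t$ and $\db\alpha_t=0$. Take small $t_j\downarrow0$. Choose $c_j>0$ with $\sum c_j<\infty$, decreasing so fast that $g=\sum c_jg_{t_j}$ and $\alpha=\sum c_j\alpha_{t_j}$ converge in $C^\infty(\bar X\cap\bar U)$.

Suppose that $\alpha=\db f$ on $X$ near $p$. Then $g-zf$ is holomorphic there, so it extends holomorphically across $p$ by Levi's theorem. But its restriction to the line $\{z=0,\ z'=0\}$ is $\sum c_j/(w-t_j)$, whose poles accumulate at $0$. This is a contradiction.

Let $n=2$; we may assume $\Omega$ connected. The series for $\alpha$ is smooth on $U$ outside the compact set formed by $p$ and the points $(0,t_j)$. Let $\theta\in C_c^\infty(U)$ be equal to $1$ near this set. On the non-compact surface $\Omega\setminus\{(0,t_1)\}\supset\bar X$, every smooth $(0,2)$-form is $\db$-exact \cite{Ma}. So $\db\theta\wedge\alpha=\db\alpha'$ there, and $\theta\alpha-\alpha'$ is closed on $\bar X$. Near $p$ the form $\alpha'$ is closed, hence exact. Therefore $\theta\alpha-\alpha'$ is not exact near $p$.
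\end{proof}

Corollary \ref{cor} follows from Theorem \ref{main}, Remark \ref{whenA} and Proposition \ref{oneneg}. For part (4), note that a non-degenerate Levi form has constant signature on each boundary component. We turn to (Q1) and (Q2).

\begin{prop}\label{examples}
The extension property fails for
\begin{enumerate}[\rm (1)]
\item $\Delta\times Y\subset\C\times Y$, where $Y$ is an elliptic curve or $Y=\C^2\setminus\{0\}$;
\item a smooth bounded domain in $\C^4$ whose Levi form, at each boundary point, is positive semidefinite or has at least two negative eigenvalues.
\end{enumerate}
\end{prop}

\begin{proof}
Fix a formally holomorphic function $f$ on $\bar\Delta$, with $|f|\le1$, which does not extend holomorphically to a larger disc.

(1) In both cases $Y$ carries a closed $(0,1)$-form $\alpha_0$, a holomorphic form $\eta$ of top degree, and a compact cycle $\Gamma$ with $\int_\Gamma\alpha_0\wedge\eta=1$. Up to a constant, take $d\bar z$, $dz$ and $Y$ in the first case. In the second, take $|z|^{-4}(\bar z_1d\bar z_2-\bar z_2d\bar z_1)$, $dz_1\wedge dz_2$ and $S^3$. Suppose that $f(w)\alpha_0$ has a closed extension $\alpha$ to a neighborhood of $\bar\Delta\times Y$. By Stokes' theorem, $w\mapsto\int_{\{w\}\times\Gamma}\alpha\wedge\eta$ is holomorphic near $\bar\Delta$. It extends $f$, a contradiction.

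(2) Choose a smooth function $h$ on $[0,\infty)$ with $h(1)>1$, $h'<0$ on $[0,4)$, $h=0$ on $[4,100]$ and $h''>0$ on $(100,\infty)$. Then
\[
X=\{(w,z)\in\C\times\C^3:\ |w|^2+h(|z|^2)<1\}
\]
is a smooth bounded domain. At boundary points with $|z|\ge2$, the defining function has positive semidefinite Hessian. At boundary points with $|z|<2$, the Levi form equals $h'|dz|^2$ on the $2$-plane $\{dw=0,\ \sum\bar z_jdz_j=0\}$, so it is negative definite there.

Since $|z|>1$ on $\bar X$, the row $(z_1-f(w),z_2,z_3)$ has no zero on $\bar X$. Its kernel $\mathcal K\subset\mathcal O^3$ is a formally holomorphic bundle of rank $2$ on $\bar X$, and $\mathcal K\oplus\mathcal O$ is smoothly trivial. Suppose that $\mathcal K\oplus\mathcal O$ extends holomorphically to a neighborhood of $\bar X$. Let $P_r\subset\C^3$ denote the polydisc of radius $r$. The extension is defined on $\Delta'\times(P_4\setminus\bar P_3)$ for some disc $\Delta'\supset\bar\Delta$.

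We use the following case of the extension theorem for coherent sheaves on ring domains \cite{Si}. For a disc $D\subset\C$, every locally free sheaf on $D\times(P_4\setminus\bar P_3)$ extends to a reflexive coherent sheaf on $D\times P_4$, uniquely up to isomorphism. Let $\mathcal E$ be the sheaf so obtained on $\Delta'\times P_4$, and let $\Sigma\subset\Delta'\times\bar P_3$ be the analytic set where it is not locally free.

On $\Delta\times P_4$ the kernel of the above row is a reflexive sheaf. By the Koszul resolution, it fails to be locally free exactly on the graph $\{z=(f(w),0,0)\}$. By uniqueness, $\Sigma$ coincides with this graph over $\Delta$. The projection $\Sigma\to\Delta'$ is proper. So the irreducible component of $\Sigma$ containing the graph is a branched cover of $\Delta'$ of degree one. It is therefore the graph of a holomorphic map on $\Delta'$, and $f$ extends. This is a contradiction.
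\end{proof}

\section{Appendix. Rescaled charts on the exterior collar}

We keep the notation of Section \ref{secMain}. The metric $\omega$ and the weight $\varphi$ blow up along $S$, and we have no uniform control of them as $\psi\to\infty$. Both difficulties disappear on a small enough scale and close enough to $S$.

\begin{lem}\label{charts}
There is a neighborhood $O\subset T$ of $S$ with the following property. For every $x\in O\cap T^+$ there are a holomorphic embedding $\Phi_x:\B\to T^+$ with $\Phi_x(0)=x$ and a unitary frame of $\Phi_x^*E$ such that, with $r=\rho(x)^5$:
\begin{enumerate}[\rm (1)]
\item The metric $r^{-2}\Phi_x^*\omega$ is Euclidean at $0$, and lies between $\frac12$ and $2$ times the Euclidean metric on $\B$. For every $j$, the following are bounded in $C^j(\B)$, uniformly in $x$:
\begin{itemize}
\item the coefficients of this metric;
\item the logarithm of the density of $\Phi_x^*(e^{-\varphi}dV)$, minus its value at $0$;
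\item the matrix of $\db_{J_0}$ and the structure constants of the bracket;
\item the form $\sigma(x)^{-1}\Phi_x^*F_0$.
\end{itemize}
Moreover, the $C^j(\B)$-norm of the last form is $O(\rho(x))$.
\item The functions $\psi\circ\Phi_x$ and $(\phi+u_2)\circ\Phi_x$ are $1$-Lipschitz.
\item We have $\sigma(x)\le r^2\le1$. For every ball $B\subset\B$ and every $E$-valued $(0,q)$-form $u$,
\[
r^{-2}\|\Phi_x^*u\|_{L^2(B)}\le\sigma(x)\|u\|_{\Phi_x(B)} .
\]
\item For $E$-valued $(0,1)$-forms $u$ and every $j$,
\[
|\nabla^ju(x)|_{\omega_0}\le O\big(\rho(x)^{-7(j+1)}\big)\max_{|\alpha|\le j}|\partial^\alpha(\Phi_x^*u)(0)| .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Take a locally finite family of coordinate charts in $T$, each with a smooth unitary frame of $E$, and relatively compact open subsets of these charts which still cover $S$. Assign to each $x$ near $S$ one of these subsets containing it, and work in the corresponding chart and frame.

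The functions $\rho,u_1,u_2$ are smooth on $T$. We have $\chi'(\phi)=O(1+|\log\rho|)$, and the higher derivatives of $\chi$ are bounded. Hence the derivatives of order $j$ satisfy
\[
\partial^j\omega=O(\rho^{-3-j})\quad(j\ge0),\qquad\partial^j\varphi=O(\rho^{-1-j})\quad(j\ge1).
\]
Choose a complex linear map $L_x$ which pulls $\omega(x)$ back to the Euclidean metric. Since $\omega\ge\omega_0$, we have $\|L_x\|=O(1)$. Also $\|L_x^{-1}\|=O(\rho(x)^{-3/2})$. Put
\[
\Phi_x(\zeta)=x+rL_x\zeta .
\]
For $x$ in a suitable neighborhood of $S$, this map sends $\B$ into the chart, and $\frac12\rho(x)\le\rho\circ\Phi_x\le2\rho(x)$. Statement (4) follows from $\|(rL_x)^{-1}\|=O(\rho(x)^{-7})$.

Each derivative in $\zeta$ contributes a factor $O(\rho(x)^5)$. Hence all derivatives of positive order of the functions in (2), and of the objects in the first three items of (1), are $O(\rho(x))$. At $\zeta=0$ the metric is Euclidean, the matrix of $\db_{J_0}$ is $O(r)$, and the structure constants are bounded by $1$. By \eqref{flat}, all derivatives of $\sigma(x)^{-1}\Phi_x^*F_0$ are $O(\sigma(x)^3)=O(\rho(x))$, and $r^{-2}\sigma(x)=O(\rho(x))$. A change of variables gives
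\[
r^{-2}\|\Phi_x^*u\|_{L^2(B)}\le O(\rho(x)^{-m})\,e^{\varphi(x)/2}\|u\|_{\Phi_x(B)},
\]
with $m$ depending only on $n$. By \eqref{flat}, the factor on the right is $O(\rho(x))\sigma(x)$.

We have thus obtained countably many quantities $q_1(x),q_2(x),\dots$, each of which is $O(\rho(x))$. The lemma requires finitely many of them to be less than a fixed $\delta>0$, and each of the others to be bounded. Number them so that the former are $q_1,\dots,q_{i_0}$. Since $\psi$ is proper on $T$, we can choose $O$ so thin that, for every integer $l\ge0$,
\[
q_1,\dots,q_{i_0+l}<\delta\quad\text{on }O\cap T^+\cap\{l\le\psi\le l+1\}.
\]
Each $q_i$ is then less than $\delta$ where $\psi\ge i$. It is bounded where $\psi\le i$, because it is $O(\rho)$. This completes the proof.
\end{proof}

\end{document}
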